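# Chaos at Arbitrarily Weak Interaction in the Three-site Bose-Hubbard Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical limit of the three-site Bose-Hubbard ring at weak repulsive interaction. It is proved that the separatrices of the states with one empty well are split for every sufficiently small interaction, and an asymptotic formula for the exponentially small splitting is derived. The splitting produces Smale horseshoes, which coexist with invariant tori filling most of the phase space. Thus the ring is a mixed system with no threshold for chaos. The proof needs no numerical input.

## I. Introduction

The Bose-Hubbard (BH) model is the standard description of cold bosons in an optical lattice [1], and three sites is the smallest size at which its classical limit can be chaotic. This trimer has been explored mainly by simulation [2,3]. Bychek, Muraev, Maksimov and Kolovsky [4] estimated the volumes of its regular and chaotic components from finite-time Lyapunov exponents. They used these volumes in the Berry-Robnik distribution and concluded that the system is mixed. Nakerst and Haque [5] later resolved the quantum-classical comparison in energy.

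The regime where the interaction $g$ is small compared with the hopping $J$ is less clear. Recent simulations describe the motion there as quasi-regular [6], while Finlayson et al. [7] reported "microchaos" at arbitrarily low nonlinearity in a three-element lattice. Sampling of trajectories cannot decide whether a threshold exists. The closest analytic result known to us is the Melnikov analysis of Hennig et al. [8], which requires one site to be weakly coupled to the other two.

In this work we prove that the ring with three equal bonds (the circular oligomer of Ref. [4]) is mixed for all sufficiently small $g/J>0$. We show that the separatrices of two stationary states miss each other by the distance

$$\Delta=(\Theta+o(1))\Big(\frac Jg\Big)^{1/2}\exp\Big[-\frac{9\pi}{4}\Big(\frac Jg\Big)^{3/2}+\frac{\pi}{2}\Big(\frac Jg\Big)^{1/2}\Big],\qquad \Theta>0,\tag{1}$$

and that this gap forces chaos. The effect is invisible at every order of perturbation theory in $g/J$.

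We follow Lazutkin's strategy of continuing a separatrix to its complex singularity [9], which has been developed for saddle-center points in Refs. [10–12]. The passage from the splitting to chaos near small periodic orbits is modelled on Ref. [12]. The hard step is to show that the Stokes constant $\Theta$ is nonzero, which for the three-body problem required a computer-assisted proof [13]. Here we deduce it from the divergence of a formal series, an idea used for the Hénon map [14], and we prove the divergence by an explicit induction.

## II. The system

The classical Hamiltonian is

$$H=-\frac J2\sum_{l=1}^3(a_{l+1}^*a_l+c.c.)+\frac g2\sum_{l=1}^3|a_l|^4,\qquad \sum_l|a_l|^2=1,\tag{2}$$

with $a_4=a_1$, $i\dot a_l=\partial H/\partial a_l^*$ and $J,g>0$. We identify states that differ by a global phase. There are three equilibria with a single depleted well [2]. In the state $\mathrm{SDW}_l$ the well $l$ is empty and the other two amplitudes are $\pm1/\sqrt2$. Their energy is $H_*=J/2+g/4$.

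Put $\mu=g/(9J)$ and $\zeta=e^{2\pi i/3}$, measure time in units of $2/(3J)$, and write

$$\psi_l=\sqrt{6\mu}\,a_l=b_0+b_+\zeta^l+b_-\zeta^{-l}.$$

Up to a uniform phase rotation, the equations of motion are

$$i\dot\psi_l=-b_0+|\psi_l|^2\psi_l.\tag{3}$$

We fix the global phase by $b_\pm=\sqrt{m\pm z}\,e^{\pm i\varphi/3}$, where $m=\mu-n_0/2$ and $n_0=b_0b_0^*$. Then $H=J/2+3JK/(4\mu)$, with

$$K=2\mu^2-n_0+\Big|\sqrt{m+z}\,b_0+\sqrt{m-z}\,b_0^*+\sqrt{m^2-z^2}\,e^{i\varphi}\Big|^2,\tag{4}$$

$$i\dot b_0=\partial K/\partial b_0^*,\qquad \dot\varphi=-\tfrac32K_z,\qquad \dot z=\tfrac32K_\varphi .$$

The states $\mathrm{SDW}_2$ and $\mathrm{SDW}_1$ lie at $b_0=z=0$ with $\varphi=\pi/2$ and $\varphi=-\pi/2$, respectively. The map $(\varphi,z,b_0)\to(-\varphi,z,b_0^*)$ exchanges them and reverses time.

For complex time it is convenient to multiply every $b$ by $\kappa=[(m-z)/(m+z)]^{1/4}$ and every $b^*$ by $1/\kappa$. In this gauge

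$$b_+=b_-^*=r,\quad b_+^*=\frac{m+z}{r},\quad b_-=\frac{m-z}{r},\quad b_0=\beta,\quad b_0^*=\gamma .$$

We set $y=e^q=r^3=(m^2-z^2)^{3/4}e^{i\varphi}$, $X=\beta+\gamma$ and $P=\beta-\gamma$, and regard $q,z,\beta,\gamma$ as independent complex variables. The Hamiltonian becomes rational,

$$K=2\mu^2-\beta\gamma+(y+mX+zP)\Big(X+\frac{m^2-z^2}{y}\Big).$$

With a prime denoting the derivative in $\tau=it+\mathrm{const}$, the equations are

$$q'=-\tfrac32K_z,\qquad z'=\tfrac32K_q,\qquad \beta'=-K_\gamma,\qquad \gamma'=K_\beta.\tag{5}$$

They have real coefficients and make sense at $\mu=0$. They are also invariant under $(\tau,y,z,X,P)\to(-\tau,-y,-z,-X,P)$.

The state $\mathrm{SDW}_2$ corresponds to $y=i\mu^{3/2}$, $z=\beta=\gamma=0$. Linearization shows that it is a saddle-center with exponents $\pm\lambda$, $\pm i\omega$ in the time $t$, where

$$\omega^2-\lambda^2=1-2\mu+9\mu^2,\qquad \omega\lambda=6\mu^{3/2}.\tag{6}$$

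We shall see that one branch of its unstable separatrix reaches the section $\Sigma=\{\varphi=0\}$. Let $d=|\mathrm{Im}\,b_0|$ at the first crossing, in the gauge (4). The stable separatrix of $\mathrm{SDW}_1$ is the mirror image of this branch. In the original amplitudes $a_l$, the distance between the two crossing points is

$$\Delta=d\sqrt{2/\mu}.\tag{7}$$

## III. Splitting of the separatrices

In this section the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $\mu$, on $\tau$, or on the auxiliary parameters $\delta$ and $R$.

### A. The separatrix in complex time

Write $K=3\mu^2-n_0-z^2+SX+K_1$, where $S(q)=y+\mu^3/y$ and

$$K_1=\mu(X^2-n_0)+zXP+\frac{n_0^2}4-\frac{n_0X^2}2+\frac{(m^2-z^2)(mX+zP)-\mu^3X}{y}.$$

Let $\rho\gtrsim\mu^{3/2}$ be small, and put $\epsilon=\mu^{1/2}+\rho$. If $|y|\asymp\rho$ and $z,\beta,\gamma=O(\rho)$, inspection of the terms gives

$$K_1=O(\epsilon\rho^2).\tag{8}$$

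By Cauchy's estimates, each derivative in $z,\beta,\gamma$ costs a factor $1/\rho$, and derivatives in $q$ cost nothing. Moreover, $K_1$ vanishes to second order at $z=\beta=\gamma=0$. Its first derivatives therefore gain a factor $w$ when $z,\beta,\gamma=O(\rho w)$ with $w\lesssim1$.

The leading approximation to the separatrix is built from

$$y_0=e^{q_0}=\frac{\omega\lambda}{6}\cot\frac{\lambda\tau}2,\qquad \sigma=\frac{\lambda}{3\sin\lambda\tau},$$

with $q_0$ real for small positive $\tau$. These functions satisfy

$$q_0'=-3\sigma,\qquad S(q_0)=\omega\sigma,\qquad 3S_q(q_0)=-\omega\sigma'/\sigma.\tag{9}$$

We work in the domain

$$\Omega=\{\tau:\ \mathrm{Im}\,\tau<|\mathrm{Re}\,\tau|-R,\ \ \mathrm{Im}\,\tau<2/\lambda-|\mathrm{Re}\,\tau|\}$$

with the weights $\rho=\lambda+1/|\tau|$ and $w=e^{\lambda\,\mathrm{Im}\,\tau/2}$. In $\Omega$ we have $w\lesssim1$, $|y_0|\asymp\rho$, $|\sigma|\asymp\rho w^2$ and $|\sigma'/\sigma|\lesssim\rho$. At $\mu=0$ the second restriction on $\Omega$ is absent, and $y_0=\sigma=1/(3\tau)$.

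**Lemma 1.** *Fix a small $\delta>0$ and $R=\delta^{-3}$. For all sufficiently small $\mu\ge0$, Eq. (5) has a solution holomorphic in $\Omega$ such that*

$$|q-q_0|\le\delta w,\qquad q'=-3\sigma+O(\delta\rho w),\qquad z,\beta,\gamma=O(\rho w).$$

*It has the symmetry*

$$(y,z,X,P)(-\bar\tau)=(-\bar y,-\bar z,-\bar X,\bar P)(\tau).\tag{10}$$

*As $\mu\to0$ it converges locally uniformly to the solution for $\mu=0$.*

*Proof.* Put $v_1=q-q_0$, $v_2=z+S$, $v_3=\beta-S$ and $v_4=\gamma-S$, where $S=S(q)$. Then (5) reads

$$v_1'=\frac{\sigma'}\sigma v_1+f_1,\quad v_2'=-\frac{\sigma'}\sigma v_2+f_2,\quad v_3'=v_3+f_3,\quad v_4'=-v_4+f_4,$$

where, with $q'=3z-\frac32\partial_zK_1$,

$$\begin{aligned}
f_1&=3v_2-3(S-\sigma)-(\sigma'/\sigma)v_1-\tfrac32\partial_zK_1,\\
f_2&=(3S_q+\sigma'/\sigma)v_2+\tfrac32S_q(v_3+v_4)+\tfrac32(\partial_qK_1-S_q\partial_zK_1),\\
f_3&=-\partial_\gamma K_1-S_qq',\qquad f_4=\partial_\beta K_1-S_qq'.
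\end{aligned}$$

Consider the unit ball of holomorphic functions in the norm

$$\sup_\Omega\ \max\Big\{\frac{|v_1|}{\delta w},\ \frac{|v_2|}{\delta^{3/2}\rho w},\ \frac{|v_3|}{\delta^2\rho w},\ \frac{|v_4|}{\delta^2\rho w}\Big\}.$$

For small $\mu$ we have $\epsilon\lesssim\delta^3$ in $\Omega$. Also $\omega=1+O(\mu)$ and $S(q)=S(q_0)\cosh v_1+S_q(q_0)\sinh v_1$. On this ball, (8) and (9) therefore give

$$f_1=O(\delta^{3/2}\rho w),\qquad f_2=O(\delta^2\rho^2w),\qquad f_{3,4}=O(\delta^3\rho w).$$

We solve the integral equations

$$v_1=\sigma\int_{-iR}^\tau\frac{f_1}{\sigma}\,d\tilde\tau,\qquad v_2=\frac1\sigma\int_{\tau-i\infty}^\tau\sigma f_2\,d\tilde\tau,\qquad v_{3,4}=\int_{\tau+(\pm1-2i)\infty}^\tau e^{\pm(\tau-\tilde\tau)}f_{3,4}\,d\tilde\tau$$

along straight paths, all of which lie in $\Omega$.

Along the three rays $w$ decreases and $|\tilde\tau|\gtrsim|\tau|+|\tilde\tau-\tau|$. Hence $\int\rho^3w^3|d\tilde\tau|\lesssim\rho^2w^3$ on the vertical ray, and the exponential kernels preserve the bound $O(\rho w)$.

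On the segment, $\int w^{-1}|d\tilde\tau|\lesssim1/(\rho w)$. Indeed, for $|\tau|\le10/\lambda$ we have $w\asymp1$, and the length is $O(1/\rho)$. For larger $|\tau|$ we have $-\mathrm{Im}\,\tau\asymp|\tau|$, and the integral is dominated by its endpoint.

Thus the right-hand sides map the unit ball holomorphically into a ball of radius $O(\delta^{1/2})$. A holomorphic map of a Banach-space ball into a strictly smaller concentric ball has a unique fixed point [15]. This gives the solution and its bounds. The integral equations respect (10), so the symmetry follows from uniqueness. Finally, by Montel's theorem and dominated convergence, every limit as $\mu\to0$ solves the integral equations at $\mu=0$. Uniqueness identifies this limit. ∎

For $\mu>0$ this solution tends exponentially to $\mathrm{SDW}_2$ as $\mathrm{Im}\,\tau\to-\infty$. It thus lies on the complexified unstable manifold and is a power series in $e^{-i\lambda\tau}$:

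$$q=\ln\mu^{3/2}+i\pi/2+\alpha e^{-i\lambda\tau}+\dots,\qquad \alpha\ne0.$$

The symmetry (10) on the imaginary axis shows that $\alpha$ is real. A real unstable eigenvector changes $q$ by the purely imaginary amount $i\,\delta\varphi$. The physical separatrix is therefore the line

$$\tau=u_0+it,\qquad u_0=\pi/(2\lambda).$$

On this line $\varphi=-\arcsin\tanh\lambda t+O(\delta)$. By Lemma 1 the separatrix first crosses $\Sigma$, transversally, at a time $t=c$ with $|c|\lesssim\delta/\lambda$.

### B. Reduction to the problem at $\mu=0$

Put

$$\omega_0^2=(1+\mu)(1-3\mu),\qquad \nu^4=\frac{1+\mu}{1-3\mu},\qquad X=\nu(\xi+\eta),\qquad P=\frac{\xi-\eta}{\nu}.$$

This change is canonical, and

$$-n_0+\mu(X^2-n_0)+zXP=-\omega_0\xi\eta+z(\xi^2-\eta^2).$$

The remaining terms of $K_1$ of degree at least two in $(\xi,\eta)$ are $O((\mu^2+\rho^2)\rho^2)=O(\epsilon\rho^3)$.

Consider the horizontal segment $\tau=u+ic$ with $u_1\le u\le u_0$, where $u_1=\max(3R,2|c|)$. It lies in $\Omega$, and on it $\rho\asymp1/u$. Let $Y(u)$ be the imaginary part of $(\xi,\eta,z,q)$. At the endpoint $u_0$ we have $\kappa=1+O(\mu^{1/2})$, so

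$$Y_z=Y_q=0,\qquad |Y_\xi|,\ |Y_\eta|=(1+o(1))\,d .$$

The complex conjugate of the solution satisfies the same real equations in $u$. Hence $Y$ obeys a linear system, whose matrix is the Jacobian averaged between the solution and its conjugate. Both have the same $|y|$, so our bounds on $K_1$ apply:

$$\begin{aligned}
Y_\xi'&=\omega_0Y_\xi+O\big(\rho(|Y_\xi|+|Y_\eta|+|Y_q|)+\epsilon|Y_z|\big),\\
Y_\eta'&=-\omega_0Y_\eta+O\big(\epsilon\rho|Y_\eta|+\rho(|Y_\xi|+|Y_q|)+\epsilon|Y_z|\big),\\
Y_z'&=O\big(\rho(|Y_\xi|+|Y_\eta|+|Y_z|)+\rho^2|Y_q|\big),\\
Y_q'&=O\big(|Y_z|+\epsilon(|Y_\xi|+|Y_\eta|)+\rho|Y_q|\big).
\end{aligned}$$

Set $\hat Y=e^{\omega_0(u-u_0)}Y$. Let $M_\eta,M_\xi,M_z,M_q$ be the maxima on $[u_1,u_0]$ of

$$|\hat Y_\eta|,\qquad \frac{|\hat Y_\xi|}{\rho+e^{u-u_0}},\qquad \frac{|\hat Y_z|}{\rho},\qquad \frac{|\hat Y_q|}{\epsilon},$$

respectively. When integrated backwards from $u_0$, the equations for $\hat Y_\xi,\hat Y_z,\hat Y_q$ are damped at rates $2\omega_0,\omega_0,\omega_0$. Since $\rho$ and $\epsilon$ decrease with $u$, variation of constants gives

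$$\begin{aligned}
M_\xi&\lesssim M_\eta+\delta^3(M_\xi+M_z+M_q),\\
M_z&\lesssim M_\eta+M_\xi+\delta^3(M_z+M_q),\\
M_q&\lesssim M_\eta+M_\xi+M_z+\delta^3M_q .
\end{aligned}$$

All three are therefore $O(M_\eta)$, and so $|\hat Y_\eta'|\lesssim(\epsilon\rho+\rho e^{u-u_0})M_\eta$. The integral of this coefficient from $u$ to $u_0$ is $O(1/u+\mu^{1/2}|\ln\mu|)$, which is small. With $T_\mu=|Y_\eta(u_0)|e^{\omega_0u_0}$ we obtain

$$|Y_\eta(u)|=T_\mu e^{-\omega_0u}\big[1+O(1/u+\mu^{1/2}|\ln\mu|)\big],\qquad |Y(u)|\lesssim|Y_\eta(u)|.\tag{11}$$

This also bounds $c$. At $u_1$ we have $|Y_q|\lesssim|Y_\eta|\lesssim\rho$, so $|\mathrm{Im}\,q_0(u_1+ic)|\lesssim\delta$. On the other hand, $q_0'=-3\sigma$ gives $|\mathrm{Im}\,q_0(u_1+ic)|\gtrsim|c|/u_1$. For small $\delta$ this excludes $u_1=2|c|$. Thus $u_1=3R$, and both $c$ and $T_\mu$ stay bounded as $\mu\to0$.

Let $c_0$ be a limit point of $c$. By (11), the solution at $\mu=0$ has imaginary part $O(e^{-u})$ on the half-line $u+ic_0$. There is only one such $c_0$, because $\mathrm{Re}\,q'\asymp-1/u$ in the strip between any two candidates. Hence $c\to c_0$, and $Y(u)$ converges for each fixed $u$.

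Now (11) gives $\limsup T_\mu\le(1+O(1/u))\liminf T_\mu$ for every large $u$. Consequently $T_\mu$ has a finite limit $T_0$, and

$$d=(T_0+o(1))\,e^{-\omega_0u_0},\qquad \omega_0u_0=\frac{\pi(1-2\mu)}{12\mu^{3/2}}+O(\mu^{1/2}).\tag{12}$$

Together with (7), this is Eq. (1) with $\Theta=3\sqrt2\,T_0$. It remains to prove that $T_0\ne0$.

### C. The Stokes constant is not zero

Suppose that $T_0=0$, and shift $\tau$ by $ic_0$. By (11) and (10), the solution at $\mu=0$ is real on both ends of the real axis. Schwarz reflection extends $y,z,X,P$ to single-valued functions near $\tau=\infty$, where they vanish. They are therefore **convergent** series in $1/\tau$. By (10), $y,z,X$ are odd and $P$ is even.

Let $y=y_1/\tau+\dots$. The leading terms of (5) give $z\simeq-1/(3\tau)$, $X\simeq2y$ and $z'\simeq3y^2$. Hence $y_1^2=1/9$, and Lemma 1 selects $y_1=1/3$.

We return to the complexified Eq. (3) by multiplying every $b$ by $e^\chi$ and every $b^*$ by $e^{-\chi}$. Comparing the equations for $b_+$ and $b_-^*$ gives

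$$2\chi'=-X\Big(X+\frac{m^2-z^2}{y}\Big)-\frac{2m(y+mX+zP)}{y}.$$

The right side is even and $O(\tau^{-2})$, so $\chi$ can be taken to be an odd convergent series in $1/\tau$. In the variable $x=(3\tau)^{-1/3}$ the function

$$F(x)=\psi_3=e^\chi\big[r+(m-z)/r+\beta\big]=x+\dots$$

is then a convergent power series, and the parities give $\psi_3^*=-F(-x)$.

Let $\Pi$ select the powers $x^{3j}$, so that $b_0=\Pi F$. Equation (3) becomes

$$x^4F_x+\Pi F=IF,\qquad I=-F(x)F(-x),\qquad \Pi I=0.\tag{13}$$

The last relation expresses $\sum_l\psi_l\psi_l^*=6\mu=0$. The following lemma gives the desired contradiction.

**Lemma 2.** *A formal solution $F=x+\dots$ of (13) has zero radius of convergence.*

*Proof.* Write

$$F=xA+x^2D+x^3B+x^4E-x^5C-x^6G,\qquad I=x^2U+x^4V,$$

where $A,B,C,D,E,G,U,V$ are series in $s=x^6$. Denote the coefficient of $s^n$ by a subscript $n$. From (13) and its consequence $x^4I_x=\psi_3b_0^*-\psi_3^*b_0$ we get

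$$\begin{aligned}
&\text{(a)}\ \ (6n+1)A_n=[UD-sVG]_n, &&\text{(b)}\ \ (6n+2)D_n=[UB+VA]_n,\\
&\text{(c)}\ \ (6n+3)B_n-G_n=[UE+VD]_n, &&\text{(d)}\ \ (6n+4)E_n=[VB-UC]_n,\\
&\text{(e)}\ \ (6n+5)C_n=[UG-VE]_n, &&\text{(f)}\ \ B_n-6nG_{n-1}=[UA-sVC]_n,\\
&\text{(g)}\ \ (3n+1)U_n=[BD-sGC]_n, &&\text{(h)}\ \ (3n+2)V_n=[BE+GA]_n .
\end{aligned}$$

The definition of $I$ adds

$$U=A^2+s(2DG-2BC-E^2),\qquad V=2AB-D^2+s(C^2+2EG).$$

Starting from $A_0=1$, these two identities and (a), (b), (f) determine $A,B,D,U,V$ at orders $0$ and $1$. Equations (c)–(e) then determine $C,E,G$:

| $n$ | $A_n$ | $B_n$ | $C_n$ | $D_n$ | $E_n$ | $G_n$ | $U_n$ | $V_n$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 1 | 1 | 1/3 | 1 | 1/6 | 11/6 | 1 | 1 |
| 1 | 14/9 | 659/36 | 959/81 | 239/36 | 256/81 | 82147/648 | 73/12 | 163/6 |

We claim that for every $j\ge1$ we have $B_j>0$ and

$$\begin{gathered}
|A_j|\le0.1B_j,\quad |D_j|,|E_j|,|U_j|\le0.4B_j,\quad |C_j|\le1.4B_j,\quad |V_j|\le2.6B_j,\\
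|G_j-(6j+3)B_j|\le4B_j,\qquad (6j-2)G_{j-1}\le B_j\le(6j+6)G_{j-1}.
\end{gathered}\tag{14}$$

The table verifies this for $j=1$. Assume it for all $j<n$, where $n\ge2$.

*Bounds on products.* For $2\le j<n$ the ratios $R_j=B_j/B_{j-1}$ satisfy

$$(6j-2)(6j-7)\le R_j\le(6j+6)(6j+1).\tag{15}$$

Hence $R_j\le R_k$ whenever $k\ge j+2$. Since $G_1<7B_1$, we also have $R_2\le126<176\le R_3$ when these ratios occur. For $1\le k\le n/2$ it follows that

$$\frac{B_kB_{n-k}}{B_1B_{n-1}}=\prod_{j=2}^k\frac{R_j}{R_{j+n-k-1}}\le1 .$$

Put $p=G_{n-1}$, so that $p\ge(6n-7)B_{n-1}$. Then

$$M:=\sum_{k=1}^{n-1}B_kB_{n-k}\le(n-1)B_1B_{n-1}\le3.7p .$$

For $1\le j<n$, the table, (14) and (15) also give

$$G_j\le(6n+1)B_j,\qquad G_{j-1}\le B_j/9,\qquad |C_{j-1}|\le0.028B_j .$$

*Bounds at order $n$.* Let $\Lambda$ be the largest of the nine numbers

$$(6n-2)p,\quad |B_n|,\quad \frac{|A_n|}{0.1},\quad \frac{|D_n|}{0.4},\quad \frac{|E_n|}{0.4},\quad \frac{|U_n|}{0.4},\quad \frac{|C_n|}{1.4},\quad \frac{|V_n|}{2.6},\quad \frac{|G_n-(6n+3)B_n|}{4}.$$

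Then $p\le0.1\Lambda$, $M\le0.37\Lambda$, $(6n+1)M\le4.81\Lambda$ and $|G_n|\le(6n+7)\Lambda$. In each product we separate the terms containing a coefficient of order zero, and bound the rest by a multiple of $M$. Taking the equations in the order shown, we find:

| Eq. | Quantity | Upper bound in units of $\Lambda$ |
|---|---|---|
| (c) | $\lvert G_n-(6n+3)B_n\rvert$ | $0.4/6+0.4+2.6+0.4+1.2\cdot0.37<3.92$ |
| (h) | $(3n+2)\lvert V_n\rvert$ | $1/6+0.4+0.4\cdot0.37+(6n+7)+11/60+0.1\cdot4.81<6n+8.4$ |
| (e) | $(6n+5)\lvert C_n\rvert$ | $(6n+7)+0.4(11/6+4.81)+0.4+2.6/6+1.04\cdot0.37<6n+10.9$ |
| (d) | $(6n+4)\lvert E_n\rvert$ | $1+2.6+1.4+0.4/3+3.16\cdot0.37<6.31$ |
| (b) | $(6n+2)\lvert D_n\rvert$ | $1+0.4+0.1+2.6+0.66\cdot0.37<4.35$ |
| (g) | $\lvert(3n+1)U_n-B_n\rvert$ | $0.311+0.4\cdot0.37+0.1/3+1.4\cdot0.37/9<0.55$ |
| (a) | $(6n+1)\lvert A_n\rvert$ | $0.222+0.311+0.16\cdot0.37+0.1+2.6\cdot0.37/9<0.8$ |

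The last two rows use $|D_n|<0.311\Lambda$ and $|U_n|<0.222\Lambda$, which follow from the rows above them. For $n\ge2$ each of the last seven numbers defining $\Lambda$ is strictly less than $\Lambda$. Thus $\Lambda=\max\{(6n-2)p,|B_n|\}$.

*The leading recurrence.* Equation (f) reads $B_n=6np+U_n+A_n+\varrho$, where

$$|\varrho|\le0.04M+|C_{n-1}|+2.6\cdot0.028M\le0.7p .$$

Rows (g) and (a) give $|(3n+1)(U_n+A_n)-B_n|\le\Lambda$. Combining these relations, we obtain

$$|B_n-(6n+2)p|\le0.82p+\frac{\Lambda}{3n}.$$

This implies $\Lambda\le(6n+6)p$. Substituting that bound back gives $B_n\ge(6n-2)p$. Hence $\Lambda=B_n$, and (14) holds for $j=n$.

So (15) holds for all $j\ge2$, and $B_j/B_{j-1}\to\infty$. ∎

Therefore $T_0>0$, and Eq. (1) is proved.

## IV. Regular and chaotic dynamics

We now show that the gap creates chaos at energies slightly below $H_*$. Put $z=\mu^{3/2}Z$ and $b_0=\mu^{3/2}\hat b$ in (4). On bounded sets, with all derivatives,

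$$\hat K=\frac{K-3\mu^2}{\mu^3}=-(1+\mu)|\hat b|^2+4\mu(\mathrm{Re}\,\hat b)^2-Z^2+2\,\mathrm{Re}(\ell\hat b)+O(\mu^2),$$

where $\ell(\varphi,Z)=2\cos\varphi+O(\mu^{1/2})$.

Shift $\hat b$ by the critical point in $\hat b$ of the explicit terms; this point depends only on $\varphi$ and $Z$. Then bring the quadratic form to $-\omega_0|W|^2$ by a linear canonical change. In the slow time $t_1=\lambda t$ the equations become

$$\frac{dW}{dt_1}=\frac{i\omega_0}{\lambda}W+O(1),\qquad \frac{d\varphi}{dt_1}=\frac Z2+o(1),\qquad \frac{dZ}{dt_1}=-(2\cos\varphi+\mathrm{Re}\,W)\sin\varphi+o(1).$$

The remainders are analytic, and their derivatives are bounded uniformly in $\mu$. The only large term is a rotation. At $\mathrm{SDW}_2$ the linear part therefore splits into a rotation and a saddle with exponents $\pm1$, by a change of variables that is uniformly bounded together with its inverse.

The construction of the center manifold and its unstable fibres [16] uses only the growth rates of the linear flow and bounds on the nonlinear terms. These manifolds thus exist in a neighborhood of fixed size, with uniform $C^3$ bounds. On the center manifold $\hat K$ has a uniformly nondegenerate maximum. The manifold is hence filled with periodic orbits $\Gamma_2(h)$ of energy $H=H_*-Jh$, $h>0$, each hyperbolic in its energy level. By symmetry there are orbits $\Gamma_l(h)$ near every $\mathrm{SDW}_l$.

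Define a map $\Psi$ on the center manifold as follows. Move a point along its unstable fibre until the unstable coordinate reaches a fixed small value, follow the flow to $\Sigma$, and record $\hat b$. By Lemma 1 the flow step takes a bounded slow time and ends transversally to $\Sigma$.

Gronwall's inequality bounds the derivatives of the flow maps and their inverses uniformly, and derivatives in time cost powers of $1/\lambda$. So the first three derivatives of $\Psi$ are bounded by a power of $1/\mu$. The same is true for the inverse of $d\Psi$ at the equilibrium. Indeed, the transported tangent vectors annihilate $d\varphi$ and $d\hat K$. Such vectors are determined by their $\hat b$-component, because $\partial\hat K/\partial Z\approx4$ at the crossing.

It follows that $h$, regarded through $\Psi$ as a function of $\hat b$, is strictly convex in a disc whose radius is a power of $\mu$. Its Hessian there is bounded above and below by powers of $\mu$. It vanishes at the center of the disc, which is the crossing point of the separatrix. Each small level curve is the trace on $\Sigma$ of the unstable manifold of $\Gamma_2(h)$. Its mirror image in the real axis is the trace of the stable manifold of $\Gamma_1(h)$.

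By (12), the center lies at a distance $d\mu^{-3/2}$ from the real axis. This distance is **nonzero**, but smaller than any power of $\mu$. For some constant $k$, the level curves therefore first touch the axis at a value $h_c$ with $0<h_c<\mu^{-k}\Delta^2$.

For $h_c<h\le\mu^k$ the curve crosses the axis at a nonzero angle. This angle is analytic in $h$, since hyperbolic periodic orbits and their invariant manifolds depend analytically on the energy. It tends to zero as $h\downarrow h_c$, so it equals $\pi/2$ for at most finitely many $h$. For every other $h$ the curve meets its mirror image transversally.

This gives a transverse heteroclinic orbit from $\Gamma_2(h)$ to $\Gamma_1(h)$. The symmetries of the triangle give one for every ordered pair of wells. The three periodic orbits and these six connections form a compact hyperbolic set. By the shadowing and Smale-Birkhoff theorems [17], every two-sided path through the connections is followed by a true trajectory, and the energy level contains a horseshoe.

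For the regular component we use Arnold's theorem on properly degenerate systems [18]. It concerns analytic Hamiltonians

$$H_0(I_1)+\mu H_1(I_1,I_2)+O(\mu^2),\qquad H_0'\ne0,\qquad \partial^2H_1/\partial I_2^2\ne0,$$

on a compact region of actions. It states that the relative volume not filled by invariant tori tends to zero with $\mu$.

Take $I_1=n_0/(2\mu)$ and $I_2=z/(2\mu)$. The average of (4) over the phase of $b_0$ is $2\mu^2-n_0+m^2-z^2+2mn_0$. After one averaging step, $K/(2\mu)$ therefore has the required form, with $H_0=-I_1$ and $\partial^2H_1/\partial I_2^2=-4$. The theorem applies on every compact region where all three Bloch modes are occupied. Such regions exhaust the phase-space volume.

## V. Results and conclusions

We collect what has been proved.

**Theorem.** *There are constants $\Theta>0$ and $k>0$ such that the ring (2) has the following properties for all sufficiently small $g/J>0$.*

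1. *The separatrices of the depleted-well states are split, and the gap $\Delta$ obeys Eq. (1) as $g/J\to0$.*
2. *For all but finitely many $h$ in the interval $(J/g)^k\Delta^2\le h\le(g/J)^k$, the energy level $H=H_*-Jh$ contains a Smale horseshoe. It thus has positive topological entropy and uncountably many trajectories with a positive Lyapunov exponent. The nearly empty well can perform any prescribed two-sided sequence of clockwise and anticlockwise steps around the ring.*
3. *Invariant tori fill a fraction of the phase space that tends to one as $g/J\to0$.*

The coexistence of regular and chaotic motion, inferred in Ref. [4] from simulations, is thus a theorem for the weakly interacting ring, and it persists down to $g\to0$. Equation (1) also suggests why this chaos is hard to see numerically: its exponential factor is about $2\times10^{-8}$ already at $g=J/2$. The horseshoes carry over to every ring whose length is a multiple of three, since configurations of period three form an invariant subsystem.

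The result has definite limits. We have not made the admissible range of $g/J$ explicit, and we have not treated the open chain. Horseshoes have zero volume, so we do not prove that the chaotic component has positive volume, nor do we derive the Berry-Robnik statistics of the quantum levels.
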